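\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\M}{\overline{\mathfrak M}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}

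\begin{document}

\title[Moduli spaces with many components]
{Moduli spaces of sheaves with arbitrarily many components on rational
surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moduli of sheaves, rational surfaces, walls, nef classes,
interpolation.}
\subjclass{Primary 14J60; Secondary 14D20, 14J26, 14C20}

\begin{abstract}
Assuming the Segre-Harbourne-Gimigliano-Hirschowitz conjecture, Coskun and
Huizenga found moduli spaces of sheaves on very general blow-ups of the plane
with arbitrarily many components of arbitrarily large dimension. In this
paper, we prove unconditionally that such moduli spaces exist on the blow-up
at $n$ very general points for every $n \ge 10$. In each rank at least two,
we fix the Chern classes and obtain arbitrarily many connected components,
all of them Grassmannians, by varying only the polarization. The bound
$n \ge 10$ is sharp. In rank two, we further show that the number and the
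dimensions of the irreducible components are unbounded whenever
$4c_2 - c_1^2 \ge n-1$. Finally, we prove that every smooth projective
surface has a blow-up on which the number of connected components is
unbounded for fixed Chern classes.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{sect_intro}

The moduli spaces of semistable sheaves on a polarized surface are well
behaved in two classical situations. For a fixed polarization, rank and first
Chern class, Gieseker-Li \cite{GL} and O'Grady \cite{OG} proved that the
moduli spaces with fixed determinant are irreducible of the expected dimension
once the second Chern class is large. For arbitrary Chern classes,
irreducibility was proved by Dr\'ezet and Le Potier \cite{DL} on the plane,
and by Walter \cite{Wal} on birationally ruled surfaces under a condition on
the polarization. On other surfaces, reducible and disconnected moduli spaces
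were found by Okonek-Van de Ven \cite{OV} and Mestrano \cite{Mes}, among
others. Coskun, Huizenga and Kopper \cite{CHK} constructed, for every $N$, a
surface of general type carrying a moduli space with at least $N$ connected
components.

Much less is known about such behavior on rational surfaces. Let $X_n$ be the
blow-up of $\PP^2$ at $n$ very general points. Coskun and Huizenga \cite{CH}
studied rank two sheaves with $c_1 = K_{X_n}$ for $n \ge 10$, using the walls
and chambers of Qin \cite{Qin}. They obtained a disconnected moduli space for
$n = 25$. Assuming the Segre-Harbourne-Gimigliano-Hirschowitz (SHGH)
conjecture on the dimensions of linear systems of plane curves, they showed
that a single surface $X_n$ can carry moduli spaces with arbitrarily many
components of arbitrarily large dimension. To our knowledge, it has remained
open whether this can be proved without the conjecture on any $X_n$.

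In this paper, we prove it for every $n \ge 10$, which is the full range in
which it can hold. A {\it numerical type} on a surface $X$ is a triple
$\ft = (r, c_1, c_2)$ with $r \ge 1$, $c_1 \in \Num(X)$ and $c_2 \in \Z$. For
an ample divisor $H$, let $\M_H(\ft)$ be the moduli space of
Gieseker-semistable sheaves of type $\ft$. We write $\Gr(s, m)$ for the
Grassmannian of $s$-dimensional subspaces of $\C^m$.

\begin{theorem} \label{Intro-thm1}
Let $X = X_n$ with $n \ge 10$.
\begin{enumerate}
\item[(i)] For every $r \ge 2$, there is a numerical type $\ft$ of rank $r$
with the following property. For every $N \ge 1$, there is an ample divisor
$H$ such that $\M_H(\ft)$ has connected components isomorphic to
$$
\Gr(r-1, r), \quad \Gr(r-1, 2r), \quad \ldots, \quad \Gr(r-1, Nr).
$$

\item[(ii)] Let $c_1 \in \Pic(X)$ be a class not divisible by $2$. Then there
is an integer $c_2$ with $0 < 4c_2 - c_1^2 \le n-1$ and with the following
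property. For every $N \ge 1$, there is an ample divisor $H$ such that
$\M_H(2, c_1, c_2)$ has $N$ connected components which are projective spaces
of distinct dimensions, all at least $N$.
\end{enumerate}
All these components consist of $\mu_H$-stable vector bundles.
\end{theorem}

When $n \le 9$, the stable locus of $\M_H(\ft)$ is smooth of the expected
dimension for every $H$ (see Remark~\ref{nine}). Hence the bound $n \ge 10$
cannot be lowered. For irreducible components, the choice of Chern classes is
almost irrelevant.

\begin{theorem} \label{Intro-thm2}
Let $X = X_n$ with $n \ge 10$, and let $\ft = (2, c_1, c_2)$ be any numerical
type with $4c_2 - c_1^2 \ge n-1$. For every $N \ge 1$, there is an ample
divisor $H$ such that $\M_H(\ft)$ has at least $N$ irreducible components of
dimension at least $N$.
\end{theorem}

In particular, each of these types gives infinitely many non-isomorphic moduli
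spaces, and the bound on $c_2$ in the theorems of Gieseker-Li and O'Grady
cannot be made independent of the polarization on $X_n$. For $c_1 = K_X$,
Theorem~\ref{Intro-thm1}~(ii) holds with $c_2 = 2$, and
Theorem~\ref{Intro-thm2} covers every $c_2 \ge 2$. Our polarizations differ
from those in \cite{CH}, which have equal multiplicities at the $n$ points.
We do not prove the cases of the SHGH conjecture used there, and we make no
claim about those polarizations.

The main step is to study the class of plane curves of degree $13$ with one
point of multiplicity $5$ and nine points of multiplicity $4$. This class $f$
satisfies $f^2 = 0$ and $K_X \cdot f = 2$, like a fiber of a pencil of genus
two. We show that it has positive degree on every curve of $X_{10}$. For
suitable $\gamma$ orthogonal to $f$, the classes $\xi = \gamma + kf$ then
define infinitely many walls of one numerical type. We prove that $h^1(\xi)$
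grows linearly in $k$ while $h^1(-\xi) = 0$, so crossing such a wall creates a
new connected component. By keeping the polarization close to the ray of $f$,
we cross many of these walls without destabilizing the bundles created
earlier.

Several of the tools come from earlier work. Extensions of line bundles
attached to a wall appear in \cite{Qin}, and they are the source of the
components in \cite{CH, CHK}. Our polarizations are the analogues of the
suitable polarizations of Friedman \cite{Fri} on fibered surfaces. Nef classes
of square zero with no effective multiple were constructed on every $X_n$ with
$n \ge 10$ by Ciliberto, Harbourne, Miranda and Ro\'e \cite{CHMR}, and we
claim no novelty for this property of $f$. To prove it together with the
vanishing of $h^1(-\xi)$, we use a degeneration in the manner of
Ciliberto-Miranda \cite{CM}. The idea of degenerating to a ruled surface over
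a plane cubic and applying Atiyah's results \cite{Ati} is due to Petrakiev
\cite{Pet}.

Replacing $f$ by the fiber of a Lefschetz pencil, we find the same phenomenon
in every birational class of surfaces.

\begin{theorem} \label{Intro-thm3}
Every smooth projective surface has a blow-up $X$ at finitely many points,
together with a numerical type $\ft$ of rank two, with the following property.
For every $N \ge 1$, there is an ample divisor $H$ on $X$ such that
$\M_H(\ft)$ has $N$ smooth connected components of distinct dimensions, all at
least $N$.
\end{theorem}

Sect.~2 collects the facts that we need on moduli spaces and on very general
blow-ups. In Sect.~3, we describe stability near a nef class of square zero.
The class $f$ is studied in Sect.~4. Theorems~\ref{Intro-thm1} and
\ref{Intro-thm2} are proved in Sect.~5, and Theorem~\ref{Intro-thm3} in
Sect.~6.

\bigskip\noindent
{\bf Conventions}: We work over $\C$, and a surface is smooth, connected and
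projective. We use the same symbol for a divisor class and its line bundle in
expressions such as $H^i(D)$ and $\Hom(E, D)$. The zero divisor counts as
effective. The dimensions of $H^i$, $\Hom$ and $\Ext^i$ are written $h^i$,
$\hom$ and $\ext^i$.

\section{\bf Preliminaries}
\label{sect_prelim}

\subsection{\bf Moduli spaces and walls}
\par
$\,$

Let $X$ be a surface. The {\it discriminant} of $\ft = (r, c_1, c_2)$ is
$\Delta(\ft) = 2rc_2 - (r-1)c_1^2$. For a torsion free sheaf $E$ of type $\ft$
and a subsheaf $G \subset E$, put
\begin{equation} \label{zeta}
\zeta_G = r \, c_1(G) - \rk(G) \, c_1(E).
\end{equation}
We call $G$ {\it proper} if $0 < \rk(G) < r$. Thus $E$ is $\mu_H$-stable if
and only if $\zeta_G \cdot H < 0$ for all proper saturated subsheaves $G$. The
next lemma is the usual bound on walls, a consequence of the Bogomolov
inequality.

\begin{lemma} \label{wall}
{\rm (Theorem~4.C.3 in \cite{HL})} Let $H$ be ample, and let $E$ be a
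$\mu_H$-semistable torsion free sheaf of type $\ft = (r, c_1, c_2)$. If $G$ is
a proper saturated subsheaf with $\zeta_G \cdot H = 0$, then
$-\zeta_G^2 \le r^2 \Delta(\ft)/4$.
\end{lemma}

The scheme $\M_H(\ft)$ is projective. At a stable sheaf $E$, its complete
local ring pro-represents the deformation functor of $E$, and its tangent
space is $\Ext^1(E, E)$ (see Sect.~4.5 of \cite{HL}). We will recognize
connected components as follows.

\begin{lemma} \label{component}
Let $Q$ be a smooth connected projective variety, and let
$g: Q \to \M_H(\ft)$ be an injective morphism. Assume that every point of
$g(Q)$ is a stable sheaf $E$ with $\ext^1(E, E) \le \dim Q$. Then $g$ is an
isomorphism onto a connected component of $\M_H(\ft)$.
\end{lemma}
\begin{proof}
The image $g(Q)$ is closed and irreducible of dimension $\dim Q$. At each of
its points $E$, we have
$$
\dim Q \le \dim_E \M_H(\ft) \le \ext^1(E, E) \le \dim Q.
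$$
So $\M_H(\ft)$ is smooth at $E$, and $g(Q)$ is the only irreducible component
through $E$. Hence $g(Q)$ is a smooth connected component. A bijective
morphism between smooth complex varieties is an isomorphism.
\end{proof}

\subsection{\bf Very general blow-ups of the plane}
\label{subsect_general}
\par
$\,$

On the blow-up of $\PP^2$ at distinct points $p_1, \ldots, p_n$, let $\ell$ be
the pull-back of a line and $e_1, \ldots, e_n$ the exceptional curves. These
classes form a basis of $\Pic = \Num$. We call the points {\it very general}
if, for all integers $d, m_1, \ldots, m_n$, the number
$h^0(d\ell - \sum m_i e_i)$ takes its least value among all $n$-tuples of
distinct points. By semicontinuity, this is a countable intersection of dense
open conditions. The surface $X_n$ is any blow-up at $n$ very general points.
A subset of a very general set of points is very general.

We recall the classical action of the Cremona group \cite{Nag}. A permutation
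of the points, or a quadratic transformation centered at three of them,
presents $X_n$ again as a blow-up at $n$ very general points. The quadratic
transformation at $p_1, p_2, p_3$ changes the coordinates of
$d\ell - \sum m_i e_i$ by
\begin{equation} \label{cremona}
d' = d + \delta, \qquad m_i' = m_i + \delta \ \ (i \le 3), \qquad
m_i' = m_i \ \ (i \ge 4),
\end{equation}
where $\delta = d - m_1 - m_2 - m_3$. Consequently, the function $h^0$ on
$\Pic(X_n)$ is invariant under the reflections in the classes $e_i - e_j$ and
$\ell - e_i - e_j - e_k$, where $i, j, k$ are distinct.

\begin{remark} \label{nine}
If $n \le 9$, then $-K_{X_n}$ is effective and nonzero. So
$K_{X_n} \cdot H < 0$ for every ample $H$, and
$\Ext^2(E, E) \cong \Hom(E, E \otimes K_{X_n})^* = 0$ for every stable sheaf
$E$ of positive rank. The stable locus of $\M_H(\ft)$ is therefore empty or
smooth of dimension $\Delta(\ft) - r^2 + 1$.
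\end{remark}

\section{\bf Polarizations near a nef class of square zero}
\label{sect_near}

In this section, $X$ is any surface and $f \in \Num(X)$ is a nonzero nef class
with $f^2 = 0$. We show that the standard properties of suitable polarizations
(see \cite{Fri} and Sect.~5.3 of \cite{HL}) do not require $f$ to be the class
of a fiber.

\begin{lemma} \label{ample}
Let $D$ be a $\Q$-divisor such that $D \cdot f > 0$, and such that
$D \cdot \Gamma > 0$ for every irreducible curve $\Gamma$ with
$f \cdot \Gamma = 0$. Then $D + mf$ is ample for $m \gg 0$.
\end{lemma}
\begin{proof}
Choose an integer $m_0$ with $(D + m_0 f)^2 > 0$. Since
$(D + m_0 f) \cdot f > 0$, the class $D + m_0 f$ is big. So it has negative
degree on only finitely many irreducible curves. Each of these has positive
degree against $f$ by hypothesis, so $D + mf$ is positive on them for
$m \gg 0$. For $m > m_0$, it is also positive on every other irreducible
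curve, and its square is positive. The Nakai-Moishezon criterion applies.
\end{proof}

\begin{definition} \label{def-lex}
Let $\omega$ be an ample divisor. A torsion free sheaf $E$ is
{\it $(f, \omega)$-stable} if every proper saturated subsheaf $G$ satisfies
either $\zeta_G \cdot f < 0$, or $\zeta_G \cdot f = 0$ and
$\zeta_G \cdot \omega < 0$.
\end{definition}

\begin{proposition} \label{uniform}
Fix an ample divisor $\omega$ and a numerical type $\ft = (r, c_1, c_2)$. Let
$m$ be a positive integer with $m \ge r^2 \Delta(\ft) (\omega \cdot f)/8$.
Then every $(f, \omega)$-stable sheaf of type $\ft$ is
$\mu_{\omega + mf}$-stable.
\end{proposition}
\begin{proof}
Let $E$ be $(f, \omega)$-stable of type $\ft$, and suppose that some proper
saturated subsheaf $G$ has $\zeta_G \cdot (\omega + mf) \ge 0$. Every such $G$
satisfies $\zeta_G \cdot f \le -1$ and
$\zeta_G \cdot \omega \ge m \, |\zeta_G \cdot f|$. The $\omega$-degrees of the
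subsheaves of $E$ are bounded above, so the pair of integers
$(\zeta_G \cdot \omega, \, \zeta_G \cdot f)$ takes only finitely many values
on these $G$. Choose $G$ for which
$m_0 = -(\zeta_G \cdot \omega)/(\zeta_G \cdot f)$ is largest. Then
$m_0 \ge m$, the sheaf $E$ is $\mu_H$-semistable for the ample $\Q$-divisor
$H = \omega + m_0 f$, and $\zeta_G \cdot H = 0$.

Put $a = \zeta_G \cdot f$ and $b = \omega \cdot f > 0$. The class
$b\zeta_G - aH$ is orthogonal to $f$. By the Hodge Index Theorem,
$b^2 \zeta_G^2 + a^2 H^2 \le 0$. Since $a^2 \ge 1$, we obtain
$$
-\zeta_G^2 \ge \frac{\omega^2 + 2m_0 b}{b^2} > \frac{2m}{b}
\ge \frac{r^2 \Delta(\ft)}{4}.
$$
This contradicts Lemma~\ref{wall}.
\end{proof}

\section{\bf A nef class on the blow-up at ten points}
\label{sect_ten}

In this section, $X = X_n$ with $n \ge 10$. We determine the curves orthogonal
to the class $f$, and we compute the cohomology of the line bundles that will
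define our walls.

\begin{notation} \label{classes}
Put $\kappa = -3\ell + e_1 + \cdots + e_{10}$ and $\phi = \ell - e_1$. Define
\begin{align*}
f &= \phi - 4\kappa = 13\ell - 5e_1 - 4(e_2 + \cdots + e_{10}), \\
\theta_i &= e_i - 2\kappa \qquad (2 \le i \le 10).
\end{align*}
Let $\Lambda \subset \Pic(X)$ be the subgroup generated by the $e_j$ with
$j > 10$. An effective divisor is {\it exceptional} if it is supported on
these curves. Note that $h^0(\Gamma) = 1$ when $\Gamma$ is exceptional.
\end{notation}

From $\kappa^2 = -1$, $\kappa \cdot \phi = -2$ and $\phi^2 = 0$, we get
\begin{equation} \label{numbers}
f^2 = f \cdot \theta_i = 0, \quad \theta_i \cdot \theta_j = -\delta_{ij},
\quad K_X \cdot f = 2, \quad K_X \cdot \theta_i = 1.
\end{equation}

\begin{lemma} \label{basis}
The classes $f, \theta_2, \ldots, \theta_{10}, e_{11}, \ldots, e_n$ form a
$\Z$-basis of the orthogonal complement $f^\perp \subset \Pic(X)$.
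\end{lemma}
\begin{proof}
The $n-1$ classes $\theta_2, \ldots, \theta_{10}, e_{11}, \ldots, e_n$ are
pairwise orthogonal of square $-1$. So they span an orthogonal direct summand
of $\Pic(X)$. Its complement is a nondegenerate lattice of rank two containing
the primitive isotropic vector $f$. In that lattice, the vectors orthogonal to
$f$ are the integer multiples of $f$.
\end{proof}

\begin{lemma} \label{degeneration}
Let $S$ be a surface, and let $C \subset S$ be a smooth elliptic curve whose
normal bundle $\mathcal N$ is nontrivial of degree zero. Let $a > 0$ be an
even integer, let $\mu \in \{a, a+1\}$, and let $B$ be a divisor on $S$ with
$B \cdot C = \mu - a/2$. Then for a general point $p \in S$,
$$
h^0 \big (\OO_S(B + aC) \otimes \mathfrak m_p^{\mu} \big ) \le h^0(B - C).
$$
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the blow-up of $S \times \mathbb A^1$ along
$C \times \{0\}$, with exceptional divisor $\rho: P \to C$. The fiber of
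$\mathcal S$ over $0$ is $S \cup P$, and the two components meet along
$C \subset S$. Let $\mathcal L$ be the pull-back of $\OO_S(B + aC)$ twisted by
$\OO_{\mathcal S}(-aP)$. Since the conormal bundle of $C \times \{0\}$ is
$\mathcal N^{-1} \oplus \OO_C$, we have
$$
\mathcal L|_S \cong \OO_S(B), \qquad
\rho_*(\mathcal L|_P) \cong \Sym^a(\OO_C \oplus \mathcal N) \otimes \OO_C(B).
$$
The points of $P$ over $q \in C$ are the one-dimensional quotients of the
fiber of $\OO_C \oplus \mathcal N$ at $q$, and $S \cap P$ is the section given
by the projection to one of the two summands.

Fix $q \in C$, and choose $p_0 \in P$ over $q$ so that the corresponding map
$\OO_C \oplus \mathcal N \to \C_q$ is nonzero on both summands. Let $V$ be the
kernel of this map. As $p_0 \notin S$, the family
$\mathcal S \to \mathbb A^1$ is smooth at $p_0$. After an \'etale base change,
it has a section through $p_0$. The product of $\mathcal L$ with the $\mu$-th
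power of the ideal of this section is flat over the base. A section of
$\mathcal L$ on $S \cup P$ which vanishes on $P$ is a section of
$\OO_S(B - C)$. So semicontinuity gives, for general $p$,
\begin{equation} \label{degeneration.1}
h^0 \big (\OO_S(B + aC) \otimes \mathfrak m_p^{\mu} \big ) \le
h^0(B - C) + h^0 \big (\mathcal L|_P \otimes \mathfrak m_{p_0}^{\mu} \big ).
\end{equation}
We will show that the last term vanishes for general $q$.

Let $x$ be a local coordinate on $C$ at $q$. Choose a local frame $u, w$ of
$\OO_C \oplus \mathcal N$ such that $V$ is generated by $xu$ and $w$. Then $x$
and $w/u$ are local coordinates on $P$ at $p_0$. A local section
$\sum_{j=0}^a c_j(x) u^{a-j} w^j$ vanishes to order at least $\mu$ at $p_0$ if
and only if $x^{\mu - j}$ divides $c_j$ for all $j$. Therefore
\begin{equation} \label{degeneration.2}
\rho_* \big (\mathcal L|_P \otimes \mathfrak m_{p_0}^{\mu} \big ) \cong
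\Sym^a V \otimes \OO_C(B) \otimes \OO_C \big (-(\mu - a)q \big ).
\end{equation}

Since $\mathcal N$ is nontrivial of degree zero, a line bundle of nonnegative
degree contained in $\OO_C \oplus \mathcal N$ is one of the two summands.
Neither summand lies in $V$. So $V$ is stable, with
$\det V = \mathcal N(-q)$ of degree $-1$. By Lemma~22 in \cite{Ati}, the
bundle $V \otimes V^*$ is then the direct sum of the four line bundles $\eta$
with $\eta^{\otimes 2} \cong \OO_C$. Hence $V^{\otimes a}$ is a direct sum of
line bundles of the form $(\det V)^{\otimes a/2} \otimes \eta$. Thus
(\ref{degeneration.2}) is a direct summand of a sum of line bundles
$$
\eta \otimes \mathcal N^{\otimes a/2} \otimes \OO_C(B) \otimes
\OO_C \big (-(\mu - a/2) q \big ).
$$
These have degree zero. As $\mu - a/2 > 0$, they are all nontrivial for
general $q$. So (\ref{degeneration.2}) has no nonzero section, and the lemma
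follows from (\ref{degeneration.1}).
\end{proof}

We will apply Lemma~\ref{degeneration} to the blow-up $S$ of $\PP^2$ at nine
general points $p_1, \ldots, p_9$ of a smooth cubic, taking for $C$ the strict
transform of the cubic and for $p$ the tenth point. Then
\begin{equation} \label{on-S}
-\kappa = C - e_{10}, \qquad \phi \cdot C = 2, \qquad
e_i \cdot C = 1 \quad (i \le 9).
\end{equation}
An upper bound for $h^0$ at these ten points is an upper bound at ten very
general points, by the definition in Subsect.~\ref{subsect_general}.

\begin{proposition} \label{nef}
The class $f$ is nef, and an effective divisor $\Gamma$ on $X$ satisfies
$f \cdot \Gamma = 0$ if and only if it is exceptional.
\end{proposition}
\begin{proof}
Since $f$ is pulled back from $X_{10}$, it suffices to take $n = 10$ and to
prove that $f \cdot \Gamma > 0$ for every irreducible curve $\Gamma$.

First, no positive multiple of $f$ is effective. Indeed, by (\ref{on-S}),
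$$
kf = k\phi + 4kC - 4k e_{10}.
$$
Lemma~\ref{degeneration} with $B = k\phi$ and $a = \mu = 4k$ gives
$h^0(kf) \le h^0(k\phi - C)$. The right side is zero because $\phi$ is nef and
$(k\phi - C) \cdot \phi = -2$.

Suppose that $f \cdot \Gamma < 0$. For small rational $\epsilon > 0$, the
class $f - \epsilon \Gamma$ has positive square and positive degree against
$\ell$, so it is big. Then $f$ is big, and has an effective multiple. This is
a contradiction.

Suppose that $f \cdot \Gamma = 0$. The plane $\Q\kappa + \Q\phi$ has signature
$(1, 1)$. Its orthogonal complement is negative definite, and is spanned by
the nine classes
$$
\ell - e_1 - e_2 - e_3, \qquad e_i - e_{i+1} \quad (2 \le i \le 9).
$$
So the reflections in these classes generate a finite group $\mathcal W$ whose
fixed space is $\Q\kappa + \Q\phi$. By Subsect.~\ref{subsect_general}, the
class $\sum_{w \in \mathcal W} w(\Gamma)$ is effective and nonzero. It lies in
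$\Q\kappa + \Q\phi$ and is orthogonal to the isotropic vector $f$ of this
plane. Hence it is a positive multiple of $f$, which is again a contradiction.
\end{proof}

\begin{definition} \label{def-reduced}
A class $\gamma \in \Pic(X)$ is {\it reduced} if
$$
\gamma = \sum_{i=2}^{10} \epsilon_i \theta_i - \sum_{j=11}^n \epsilon_j e_j
$$
where $\epsilon_2, \ldots, \epsilon_n \in \{0, 1\}$ and
$\epsilon_2, \ldots, \epsilon_{10}$ are not all zero.
\end{definition}

By (\ref{numbers}), a reduced class satisfies $\gamma \cdot f = 0$ and
$1 \le K_X \cdot \gamma = -\gamma^2 \le n-1$.

\begin{proposition} \label{cohomology}
Let $\gamma$ be reduced, let $k \ge 1$, and put $\xi = \gamma + kf$. Then
$$
H^0(\xi) = H^0(-\xi) = H^1(-\xi) = 0, \qquad h^1(\xi) = k - \gamma^2 - 1.
$$
\end{proposition}
\begin{proof}
Since $\xi \cdot \ell > 0$ and $K_X \cdot \ell < 0$, neither $-\xi$ nor
$K_X - \xi$ is effective. Since $\xi \cdot f = 0$ and $\xi \notin \Lambda$,
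Proposition~\ref{nef} gives $H^0(\xi) = 0$. By (\ref{numbers}) and
Riemann-Roch,
$$
\chi(\xi) = 1 + \gamma^2 - k, \qquad \chi(K_X + \xi) = k + 1.
$$
The first equality gives the value of $h^1(\xi)$. By the second equality and
Serre duality, $h^1(-\xi) = h^0(K_X + \xi) - (k+1)$. So it remains to prove
that
\begin{equation} \label{cohomology.1}
h^0(K_X + \xi) \le k + 1.
\end{equation}

For $j > 10$, the coefficient of $e_j$ in $K_X + \xi$ is
$1 - \epsilon_j \ge 0$. Removing these terms does not change $h^0$, so we may
assume that $n = 10$. Put
$$
s = \epsilon_2 + \cdots + \epsilon_9, \qquad
B = k\phi + \sum_{i=2}^9 \epsilon_i e_i + C.
$$
By (\ref{on-S}), we have $K_X + \xi = B + aC - \mu e_{10}$ with
$$
a = 4k + 2s + 2\epsilon_{10} - 2, \qquad \mu = 4k + 2s + \epsilon_{10} - 1.
$$
Here $a$ is positive and even, $\mu - a = 1 - \epsilon_{10}$, and
$\mu - a/2 = 2k + s = B \cdot C$. By Lemma~\ref{degeneration},
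$$
h^0(K_X + \xi) \le h^0 \Big (k\phi + \sum_{i=2}^9 \epsilon_i e_i \Big )
= h^0(k\phi) = k + 1.
$$
This proves (\ref{cohomology.1}).
\end{proof}

\section{\bf Components of $\M_H(\ft)$ on very general blow-ups}
\label{sect_components}

We keep the surface $X = X_n$ with $n \ge 10$ and Notation~\ref{classes}. We
first find one polarization which makes the extensions from many walls stable
at the same time. We then identify the components that contain them.

For $\xi \in \Pic(X)$ and a subspace $W \subset H^1(\xi)$ of dimension $r-1$,
the inclusion of $W$ is an element of $W^* \otimes H^1(\xi)$. It defines an
extension
\begin{equation} \label{EW}
0 \to W^* \otimes \OO_X(\xi) \to E_W \to \OO_X \to 0
\end{equation}
whose push-out along $w \in W = (W^*)^*$ has class $w$. The bundles $E_W$ form
a family over the Grassmannian of $(r-1)$-dimensional subspaces of $H^1(\xi)$.

\begin{lemma} \label{stable}
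Let $\gamma \in f^\perp$ be a class such that
$f, \gamma, e_{11}, \ldots, e_n$ are linearly independent. Let $r \ge 2$ and
$R \ge 1$ be integers. Then there is an ample divisor $H$ such that $E_W$ is
$\mu_H$-stable for all $1 \le k \le R$ and all subspaces
$W \subset H^1(\gamma + kf)$ of dimension $r-1$.
\end{lemma}
\begin{proof}
By the linear independence, there is a $\Q$-divisor $D$ with
$$
D \cdot f = 1, \qquad D \cdot \gamma = -(R+1), \qquad
D \cdot e_j = R + 1 \quad (j > 10).
$$
By Proposition~\ref{nef} and Lemma~\ref{ample}, $D + m_0 f$ is ample for some
integer $m_0$. Let $\omega$ be an integral positive multiple of it. On
$f^\perp$, the degrees against $\omega$ and $D$ have the same sign. Only
finitely many numerical types occur among the bundles in the statement. So by
Proposition~\ref{uniform}, it suffices to show that each $E_W$ is
$(f, \omega)$-stable.

Put $\xi = \gamma + kf$, so that $-R \le \xi \cdot D \le -1$. Let $G$ be a
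proper saturated subsheaf of $E_W$. Let $G'$ be its intersection with
$W^* \otimes \OO_X(\xi)$, let $s = \rk(G')$, and let $G''$ be its image in
$\OO_X$. We have $c_1(G') = s\xi - \Gamma_1$, where the Pl\"ucker coordinates
of $G'$ are sections of $\OO_X(\Gamma_1)$, not all zero. We also have
$c_1(G'') = -\Gamma_2$, where $\Gamma_2$ is the divisorial part of the
subscheme defined by $G''$, and $\Gamma_2 = 0$ if $G'' = 0$. Thus
$$
\zeta_G \cdot f = -r \, (\Gamma_1 + \Gamma_2) \cdot f \le 0.
$$

Assume that equality holds. We must show that $\zeta_G \cdot D < 0$. By
Proposition~\ref{nef}, both $\Gamma_1$ and $\Gamma_2$ are exceptional. Since
$h^0(\Gamma_1) = 1$, the Pl\"ucker coordinates of $G'$ are constant multiples
of one section. As $G'$ is saturated in $W^* \otimes \OO_X(\xi)$, it follows
that $G' = U \otimes \OO_X(\xi)$ for a subspace $U \subset W^*$. In
particular, $\Gamma_1 = 0$. There are three cases.

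\medskip
{\bf Case 1: $G'' = 0$}. Then $s > 0$ and $\zeta_G = s\xi$, so
$\zeta_G \cdot D < 0$.

\medskip
{\bf Case 2: $G'' \ne 0$ and $\Gamma_2 \ne 0$}. Then $\rk(G) = s + 1$ and
$\zeta_G = -(r - 1 - s)\xi - r\Gamma_2$. Hence
$\zeta_G \cdot D \le (r-1)R - r(R+1) < 0$.

\medskip
{\bf Case 3: $G'' \ne 0$ and $\Gamma_2 = 0$}. Then $G''$ has finite colength
in $\OO_X$. Since $G$ is proper, $U \ne W^*$, and some nonzero $w \in W$
annihilates $U$. Let $E_w$ be the push-out of (\ref{EW}) along $w$. The map
$G \to E_w$ kills $G'$, so it lifts the inclusion $G'' \subset \OO_X$ to
$E_w$. As $E_w$ is locally free, the lift extends to $\OO_X$ and splits the
extension. This contradicts $w \ne 0$, so this case does not occur.
\end{proof}

\begin{lemma} \label{grassmannian}
Let $\gamma$ be reduced, let $k \ge 1$ and $r \ge 2$, and put
$h = k - \gamma^2 - 1$. Assume that $h \ge r-1$, and that $E_W$ is
$\mu_H$-stable for every $(r-1)$-dimensional subspace
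$W \subset H^1(\gamma + kf)$. Let $B \in \Pic(X)$, and let $\ft$ be the
numerical type of the bundles $E_W(B)$. Then $W \mapsto E_W(B)$ is an
isomorphism from $\Gr(r-1, h)$ onto a connected component of $\M_H(\ft)$.
\end{lemma}
\begin{proof}
We verify the hypotheses of Lemma~\ref{component}. Put $\xi = \gamma + kf$,
$E = E_W$ and $\mathcal A = W^* \otimes \OO_X(\xi)$. By
Proposition~\ref{cohomology}, $h^1(\xi) = h$ and $H^0(-\xi) = 0$. So
$\Hom(\OO_X(\xi), E) = W^*$, and $\mathcal A$ is the image of the evaluation
map $\Hom(\OO_X(\xi), E) \otimes \OO_X(\xi) \to E$. Thus $E$ determines the
sequence (\ref{EW}) up to automorphisms of its two ends, and therefore
determines $W$. So the morphism is injective.

Since $H^1(\OO_X) = H^1(-\xi) = 0$, we have $\Ext^1(\mathcal A, E) = 0$. Since
$H^0(\xi) = 0$ and (\ref{EW}) does not split, we have $H^0(E) = 0$ and
$h^1(E) = (r-1)h - 1$. Applying $\Hom(-, E)$ to (\ref{EW}) now gives an exact
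sequence
$$
0 \to \Hom(E, E) \to \Hom(\mathcal A, E) \to H^1(E) \to \Ext^1(E, E) \to 0.
$$
The first two terms have dimensions $1$ and $(r-1)^2$. Hence
$$
\ext^1(E, E) = (r-1)(h - r + 1) = \dim \Gr(r-1, h). \qedhere
$$
\end{proof}

\begin{lemma} \label{normalize}
Let $c_1 \in \Pic(X)$ be a class not divisible by $2$. After changing the
presentation of $X$ as a very general blow-up, there are a reduced class
$\gamma$ and $\epsilon \in \{0, 1\}$ with
$c_1 \equiv \gamma + \epsilon f$ modulo $2\Pic(X)$.
\end{lemma}
\begin{proof}
Write $c_1 = d\ell - \sum m_i e_i$. We first arrange that
\begin{equation} \label{normalize.1}
m_1 \equiv d, \qquad m_2 \equiv 1 \pmod 2.
\end{equation}
A permutation achieves this except in two cases: $d$ is even and all the $m_i$
are odd, or $d$ is odd and at most one $m_i$ is odd. In the first case, the
transformation (\ref{cremona}) makes $d$ odd and leaves $m_4, m_5$ odd. In the
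second case, we may assume that $m_1, \ldots, m_4$ are even. Then
(\ref{cremona}) makes $d$ even and $m_1$ odd, and leaves $m_4$ even. In both
cases, a permutation now gives (\ref{normalize.1}).

By (\ref{normalize.1}), $c_1 \cdot f \equiv c_1 \cdot \phi = d - m_1$ is even.
Since $(e_1 - e_2) \cdot f = 1$, the class
$c = c_1 - (c_1 \cdot f)(e_1 - e_2)$ lies in $f^\perp$ and is congruent to
$c_1$ modulo $2$. Expand $c$ in the basis of Lemma~\ref{basis}. The
coefficient of $\theta_2$ is $-c \cdot \theta_2$, which is congruent to $m_2$
and hence odd. Reducing all the coefficients modulo $2$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Intro-thm1}]
Note that every reduced class satisfies the hypothesis of Lemma~\ref{stable},
by Lemma~\ref{basis}.

(i) Take $\gamma = \theta_2$, and let $\ft$ be the numerical type of
$\OO_X(\gamma)^{\oplus (r-1)} \oplus \OO_X$. Let $H$ be given by
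Lemma~\ref{stable} with $R = Nr$. For $1 \le j \le N$, put $k = jr$ and
$B = -(r-1)jf$. For $W \subset H^1(\gamma + kf)$ of dimension $r-1$, the
bundle $E_W(B)$ is an extension of $\OO_X(-(r-1)jf)$ by
$\OO_X(\gamma + jf)^{\oplus (r-1)}$. Since $f^2 = f \cdot \gamma = 0$, it has
type $\ft$. As $\gamma^2 = -1$, Lemma~\ref{grassmannian} gives a connected
component of $\M_H(\ft)$ isomorphic to $\Gr(r-1, jr)$. These $N$ components
are distinct because their dimensions are distinct.

(ii) Let $\gamma$ and $\epsilon$ be given by Lemma~\ref{normalize}. Then
$c_1^2 \equiv \gamma^2 \pmod 4$. Put $c_2 = (c_1^2 - \gamma^2)/4$, so that
$0 < 4c_2 - c_1^2 \le n-1$. For $k \equiv \epsilon \pmod 2$, define
\begin{equation} \label{AB}
\xi_k = \gamma + kf, \qquad A_k = \frac{c_1 + \xi_k}{2}, \qquad
B_k = \frac{c_1 - \xi_k}{2}.
\end{equation}
For a line $W \subset H^1(\xi_k)$, the bundle $E_W(B_k)$ is an extension of
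$\OO_X(B_k)$ by $\OO_X(A_k)$, and so has type $(2, c_1, c_2)$. Choose $N$
distinct values $k \ge N + 1$ congruent to $\epsilon$ modulo $2$, and let $H$
be given by Lemma~\ref{stable} with $r = 2$ and with $R$ the largest of them.
By Lemma~\ref{grassmannian}, each value of $k$ gives a connected component
which is a projective space of dimension $k - \gamma^2 - 2 \ge N$.
\end{proof}

\begin{remark}
The class $c_1 = K_X$ already satisfies (\ref{normalize.1}), and it has odd
degree on every $\theta_i$ and every $e_j$. So all the coefficients
$\epsilon_i$ of $\gamma$ equal $1$, and $\gamma^2 = 1 - n$. Since
$K_X^2 = 9 - n$, this gives the value $c_2 = 2$ stated in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Intro-thm2}]
If $c_1$ is not divisible by $2$, take $\gamma$ and $\epsilon$ from
Lemma~\ref{normalize}. Otherwise, take $\gamma = 2\theta_2$ and
$\epsilon = 0$. In both cases, $c_1 \equiv \gamma + \epsilon f$ modulo $2$,
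the class $\gamma$ satisfies the hypothesis of Lemma~\ref{stable}, and
$-\gamma^2 \le n-1$. So $(4c_2 - c_1^2 + \gamma^2)/4$ is a nonnegative
integer. Fix a zero-dimensional subscheme $Z \subset X$ of this length.

For $k \ge 1$ with $k \equiv \epsilon \pmod 2$, we use the notation
(\ref{AB}). For a line $W \subset H^1(\xi_k)$, let $F_W$ be the kernel of the
composite
$$
E_W(B_k) \to \OO_X(B_k) \to \OO_Z(B_k).
$$
The sheaves $F_W$ have type $\ft$ and form a flat family over the projective
space $Q_k$ of lines in $H^1(\xi_k)$. Their double duals are the bundles
$E_W(B_k)$. Since $\xi_k \cdot \ell > 0$, we have $H^0(-\xi_k) = 0$. So $F_W$
determines $W$, as in the proof of Lemma~\ref{grassmannian}. Moreover,
$$
\dim Q_k \ge -\chi(\xi_k) - 1 = k - \chi(\gamma) - 1.
$$

Fix an ample divisor $\omega_0$. By Proposition~\ref{uniform}, there is an
ample divisor $H_0$ such that every $(f, \omega_0)$-stable sheaf of type $\ft$
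is $\mu_{H_0}$-stable. Let $d_0$ be an integer with $d_0 \ge N$ and
$d_0 \ge \dim \M_{H_0}(\ft)$. Choose a set $I$ of $N$ values of $k$ with
$\dim Q_k > d_0$. By Lemma~\ref{stable}, there is an ample divisor $H$ such
that $F_W$ is $\mu_H$-stable for all $k \in I$ and $W \in Q_k$. For $k \in I$,
let $\Sigma_k$ be an irreducible component of $\M_H(\ft)$ containing the image
of $Q_k$. Then $\dim \Sigma_k > d_0 \ge N$. It remains to show that these
components are distinct.

Let $\Sigma_k^s \subset \Sigma_k$ be the dense open set of stable sheaves, and
let $E \in \Sigma_k^s$. If $E$ were $(f, \omega_0)$-stable, then it would be a
stable point of both $\M_H(\ft)$ and $\M_{H_0}(\ft)$. The two complete local
rings at $E$ would be isomorphic, and we would get $\dim \Sigma_k \le d_0$.
So $E$ has a saturated subsheaf $G$ of rank one with $\zeta_G \cdot f \ge 0$.
The line bundle $B = (E/G)^{**}$ then satisfies
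\begin{equation} \label{thm2.1}
\Hom(E, B) \ne 0, \qquad (c_1 - 2B) \cdot f \ge 0.
\end{equation}
For fixed $B$, the first condition is closed on $\Sigma_k^s$, by Serre duality
and semicontinuity. There are countably many $B$, and an irreducible complex
variety is not a countable union of proper closed subsets. Hence a single $B$
satisfies (\ref{thm2.1}) for all $E \in \Sigma_k^s$.

Suppose that $\Sigma_k$ contains the image of $Q_j$, where $j \in I$. Take
$W \in Q_j$. A nonzero map $F_W \to B$ extends to $E_W(B_j)$, so either
$B - A_j$ or $B - B_j$ is effective. Both classes have degree
$-(c_1 - 2B) \cdot f/2 \le 0$ against $f$. By Proposition~\ref{nef}, the
effective one lies in $\Lambda$. Therefore
$$
c_1 - 2B \equiv \pm \xi_j \pmod \Lambda.
$$
This applies in particular to $j = k$, so
$\xi_j \equiv \pm \xi_k \pmod \Lambda$. Since
$f, \gamma, e_{11}, \ldots, e_n$ are linearly independent, we conclude that
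$j = k$.
\end{proof}

\section{\bf Components of $\M_H(\ft)$ on blow-ups of arbitrary surfaces}
\label{sect_arbitrary}

Let $Y$ be any surface. In this section, $f$ will be the class of a fiber of a
Lefschetz pencil on $Y$, and the vanishing that we need can be checked on the
fibers.

Let $A$ be $m$ times a very ample divisor on $Y$, where $m \ge 3$ is so large
that the smooth curves in $|A|$ have genus $g \ge 2$. By Kodaira vanishing and
Castelnuovo-Mumford regularity, $K_Y + A + P$ is globally generated for every
$P \in \Pic^0(Y)$. Choose a Lefschetz pencil in $|A|$. Its members are smooth
at the $A^2$ base points $p_1, p_2, \ldots$, and each has at most one singular
point, which is a node. Let $X$ be the blow-up of the base points, with
exceptional curves $e_1, e_2, \ldots$. Let $\pi: X \to \PP^1$ be the induced
fibration, let $f$ be the class of a fiber, and put $\gamma = e_1 - e_2$. We
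identify $\Pic^0(X)$ with $\Pic^0(Y)$, and write $q$ for its dimension.

\begin{lemma} \label{fibers}
Every fiber $F$ of $\pi$ is integral, and
$H^0 \big (F, (\pm \gamma + P)|_F \big ) = 0$ for all $P \in \Pic^0(X)$.
\end{lemma}
\begin{proof}
We view $F$ as a member of $|A|$. It is reduced. Suppose that $F = F_1 + F_2$
with $F_1, F_2$ effective and nonzero, and with $a = A \cdot F_1 \le A^2/2$.
Then $a \ge 3$. By the Hodge Index Theorem,
$$
F_1 \cdot F_2 = a - F_1^2 \ge a - \frac{a^2}{A^2} \ge \frac{a}{2} > 1.
$$
This is impossible since $F$ has at most one node. So $F$ is integral.

By symmetry, it suffices to treat $\gamma + P$. Its restriction to $F$ has
degree zero, so it has a nonzero section only if
$P|_F(p_1) \cong \OO_F(p_2)$. The bundle $K_F - P|_F = (K_Y + A - P)|_F$ is
globally generated. By Riemann-Roch and duality,
$h^0(P|_F(p_1)) = h^0(P|_F)$. Thus every section of $P|_F(p_1)$ vanishes at
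$p_1$. The canonical section of $\OO_F(p_2)$ does not, so the two bundles are
not isomorphic.
\end{proof}

\begin{lemma} \label{pencil-cohomology}
Let $P \in \Pic^0(X)$.
\begin{enumerate}
\item[(i)] For $k \in \Z$ and every effective divisor $\Gamma$ with
$f \cdot \Gamma = 0$, the natural map
$H^1(\gamma + kf + P) \to H^1(\gamma + kf + P + \Gamma)$ is injective.

\item[(ii)] There is $k_0$, independent of $P$, such that for $k \ge k_0$ the
class $\xi = \gamma + kf + P$ satisfies
$$
H^0(\pm \xi) = H^1(-\xi) = H^2(\xi) = 0, \qquad
h^1(\xi) = k(g-1) - \chi(\gamma).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{fibers}, $\Gamma$ is a sum of fibers. By induction, we may
assume that $\Gamma$ is a single fiber $F$. The kernel is then a quotient of
$H^0 \big (F, (\gamma + P)|_F \big ) = 0$.

(ii) By Lemma~\ref{fibers} and base change,
$\pi_* \OO_X(\pm (\gamma + P)) = 0$, and the sheaves
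$\mathcal R^\pm_P = R^1 \pi_* \OO_X(\pm (\gamma + P))$ are the restrictions of
two vector bundles on $\PP^1 \times \Pic^0(X)$. Hence $H^0(\pm \xi) = 0$ and
$$
H^{i+1}(\pm \xi) \cong H^i \big (\PP^1, \mathcal R^\pm_P(\pm k) \big )
\qquad (i = 0, 1).
$$
The bundles $\mathcal R^\pm_P$ have only finitely many splitting types. This
gives the remaining vanishing for $k \gg 0$, uniformly in $P$. The value of
$h^1(\xi)$ follows from Riemann-Roch, since $K_X \cdot f = 2g - 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Intro-thm3}]
Let $\ft = (2, \gamma, 0)$, and let $k$ be a positive integer such that
$2k \ge k_0$ and $h_k = 2k(g-1) - \chi(\gamma) > N$. Consider the non-split
extensions
\begin{equation} \label{thm3.1}
0 \to L_1 \to E \to L_2 \to 0,
\end{equation}
where $L_1 = \OO_X(\gamma + kf + P_1)$ and $L_2 = \OO_X(-kf + P_2)$ with
$P_1, P_2 \in \Pic^0(X)$. They have type $\ft$. By
Lemma~\ref{pencil-cohomology}~(ii), they form, up to scalars, a family over a
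$\PP^{h_k - 1}$-bundle $Q_k$ on $\Pic^0(X) \times \Pic^0(X)$. The same lemma
gives $\Hom(L_1, L_2) = 0$ for all $P_1$ and $P_2$. So an isomorphism between
two such bundles preserves the subsheaves $L_1$, and distinct points of $Q_k$
give non-isomorphic bundles. Since $\Ext^1(L_1, L_2) = 0$ and (\ref{thm3.1})
does not split,
\begin{align*}
\ext^1(E, E) &\le \ext^1(L_1, E) + \ext^1(L_2, E) \\
&\le q + (h_k - 1 + q) = \dim Q_k.
\end{align*}

Choose $N$ such values of $k$, and let $R$ be the largest. Take a $\Q$-divisor
$D$ with $D \cdot f = 1$ and $D \cdot \gamma = -2R - 1$. The irreducible
curves orthogonal to $f$ are the fibers, so $D + m_0 f$ is ample for some
integer $m_0$ by Lemma~\ref{ample}. Let $\omega$ be an integral positive
multiple of it.

We claim that the bundles (\ref{thm3.1}) are $(f, \omega)$-stable for the
chosen values of $k$. Let $G \subset E$ be a saturated subsheaf of rank one,
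which is then a line bundle. If $G = L_1$, then $\zeta_G$ is numerically
$\gamma + 2kf$. So $\zeta_G \cdot f = 0$ and $\zeta_G \cdot \omega < 0$.
Otherwise $G$ maps isomorphically onto $L_2(-\Gamma)$ for an effective divisor
$\Gamma$, and the class of (\ref{thm3.1}) maps to zero in
$\Ext^1(L_2(-\Gamma), L_1)$. By Lemma~\ref{pencil-cohomology}~(i), we have
$f \cdot \Gamma > 0$. Hence $\zeta_G \cdot f = -2 f \cdot \Gamma < 0$. This
proves the claim.

By Proposition~\ref{uniform}, all these bundles are $\mu_H$-stable for one
ample divisor $H$. By Lemma~\ref{component}, each $Q_k$ is a connected
component of $\M_H(\ft)$. Their dimensions $2q + h_k - 1$ are distinct and at
least $N$.
\end{proof}

\end{document}
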